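\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rdet}{\operatorname{det}^{\mathrm r}_{\mathcal N(G)}}
\newcommand{\tautwo}{\tau^{(2)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\title{On the continuity of twisted $L^2$-torsion for 3-manifolds}
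\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the twisted $L^2$-torsion of a compact orientable irreducible 3-manifold $N$, with infinite fundamental group and with empty or incompressible toral boundary, is continuous on the entire representation variety $\Hom(\pi_1(N),\SL(n,\C))$. When $N$ is hyperbolic, we show more generally that the twisted Fuglede--Kadison determinant of any injective square matrix over $\C[\pi_1(N)]$ is a positive continuous function of the representation.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $N$ is a connected 3-manifold which is compact, orientable and irreducible, and whose boundary is a possibly empty union of incompressible tori. The $L^2$-torsion of $N$ records the volume of its hyperbolic pieces \cite[Theorem 4.3]{Luck02}. Finer invariants appear when the chain complex is twisted by a linear representation before it is completed. One-dimensional representations give the $L^2$-Alexander torsion of Li and Zhang \cite{LZ} and of Dubois, Friedl and L\"uck \cite{DFL}. Liu \cite{Liu} and L\"uck \cite{Luck18} proved that this invariant never vanishes, and Liu proved that it is continuous in the twisting parameter.

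Representations of higher dimension give a function
\[\rho\longmapsto\tautwo(N,\rho),\qquad \rho\in\mathcal R_n(\pi_1(N)):=\Hom(\pi_1(N),\SL(n,\C)).\]
Duan \cite{Duan} proved that it is positive everywhere when $\pi_1(N)$ is infinite, and that its restriction to the upper triangular representations is continuous. For hyperbolic $N$, B\'enard and Raimbault \cite{BR} proved that it is real analytic near a lift of the holonomy, where a spectral gap is available. Continuity in general is left open in \cite{Duan}. Our main result settles this question.

\begin{thm}\label{ThmA}
If $\pi_1(N)$ is infinite, then for every $n$ the function $\rho\mapsto\tautwo(N,\rho)$ is positive and continuous on all of $\mathcal R_n(\pi_1(N))$. In particular, it descends to a continuous function on the character variety.
\end{thm}

The Seifert pieces of $N$ are covered by an explicit formula in \cite{Duan}, so the difficulty lies in the hyperbolic pieces. For these we prove a statement about arbitrary matrices. We write $A_\rho$ for the matrix obtained from $A$ by substituting $\rho(g)g$ for each group element $g$, and $\rdet$ for the regular Fuglede--Kadison determinant.

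\begin{thm}\label{ThmB}
Let $G$ be the fundamental group of an orientable hyperbolic 3-manifold of finite volume, and let $A$ be a square matrix over $\C G$. The function
\[\rho\longmapsto\rdet(A_\rho),\qquad\rho\in\Hom(G,\GL(n,\C)),\]
is positive and continuous if $A$ is injective on $l^2$, and it is identically zero otherwise.
\end{thm}

L\"uck \cite[Question 9.11]{Luck18} asked whether $\rdet$ is continuous on matrices with support in a fixed finite set. To treat cusps we need a positive answer for a class of groups which includes the free groups.

\begin{thm}\label{ThmC}
Let $G$ be a subgroup of $\Z^d*\Z$ and let $S\subset G$ be finite. Then $\rdet$ is continuous on the space of $m\times m$ matrices over $\C G$ with support in $S$, and it is positive on the injective ones.
\end{thm}

We do not answer L\"uck's question for hyperbolic 3-manifold groups, since Theorem \ref{ThmB} only allows perturbations that come from representations. Our proofs give no modulus of continuity.

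The determinant is always upper semicontinuous. The problem is to prevent a small amount of spectrum very close to zero from lowering it. We show that over an HNN extension this spectrum can be removed by a rescaling taken from the edge group. Along a convergent sequence the rescalings may diverge, and in the limit they define a flag of invariant subspaces. The jumps of this flag do not affect the determinant. Its continuous part contributes nothing when the edge group is geometrically finite and the cusps are elliptic. An induction along a central series then reaches every matrix.

Several ingredients have precedents. The rescaling is a form of operator scaling \cite{Gur}, which Mai and Speicher \cite{MS} related to determinants of matrix-valued semicircular elements. The commutator estimate in Lemma \ref{Balance} follows an idea from the proofs of the Atiyah property for free groups and free variables \cite{Lin,SS}. The treatment of the continuous part is modelled on Popa's asymptotic orthogonality \cite{Popa}. The induction in Section \ref{s5} is a variant of the Novikov ring arguments of Kielak \cite{Kie} and of Okun and Schreve \cite{OS}.

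Section \ref{s2} fixes the notation and collects facts on determinants. Section \ref{s3} contains the semicontinuity theorem for HNN extensions and the proof of Theorem \ref{ThmC}. In Section \ref{s4} we verify its hypothesis for hyperbolic 3-manifold groups. Theorems \ref{ThmB} and \ref{ThmA} are proved in Section \ref{s5}.

\section{Notations and some algebraic facts}\label{s2}

\subsection{Twisting matrices}
For a countable group $G$, let $\cN(G)$ be its von Neumann algebra and $\cU(G)$ the algebra of affiliated operators. Matrices act from the left on $l^2(G)^m$. The trace is not normalized, so $\tr(1)=m$ on $M_m(\cN(G))$. Determinants are unchanged when $G$ is included in a larger group.

A representation $\rho:G\to\GL(n,\C)$ gives a ring homomorphism $\C G\to M_n(\C G)$, $g\mapsto\rho(g)g$. Applying it to each entry of $A$ gives $A_\rho$. To define the twisted $L^2$-torsion of a finite based free $\C G$-chain complex, one twists its boundary matrices, completes, and takes the alternating product of the Fuglede--Kadison determinants. The value is $0$ unless the completed complex is weakly acyclic and of determinant class. For the cellular complex of the universal cover of $N$ and $\rho\in\mathcal R_n(\pi_1(N))$, the result $\tautwo(N,\rho)$ is independent of all choices and of the conjugation of $\rho$ \cite[Sections 3 and 4]{Duan}.

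If $G$ is residually finite, the von Neumann rank satisfies
\begin{equation}\label{rank}\rk A_\rho=n\cdot\rk A\end{equation}
for every matrix $A$ over $\C G$ \cite[Theorem 1.1]{BJ}; see also \cite{KS}.

If $G$ is locally indicable, the division closure $\cD(G)$ of $\C G$ in $\cU(G)$ is a division ring \cite{JL}. Each of its elements has the form $uA^{-1}v$, where $u,A,v$ are a row, an injective square matrix and a column over $\C G$. If $G=G'\rtimes\langle t\rangle$, then $\cD(G)$ is the Ore division ring of $\cD(G')[t^{\pm1}]$. Hence it embeds in the division ring $\cD(G')((t))$ of skew Laurent series.

\begin{lem}\label{Extend}
If $G$ is locally indicable and residually finite, then twisting extends to a ring homomorphism $\cD(G)\to M_n(\cU(G))$, $f\mapsto f_\rho$. It maps $\cD(H)$ into $M_n(\cU(H))$ for each $H\le G$.
\end{lem}
\begin{proof}
Put $(uA^{-1}v)_\rho=u_\rho A_\rho^{-1}v_\rho$, where the inverse exists by \eqref{rank}. Sums and products of such expressions are given by block matrix formulas, which commute with twisting. So it suffices to check that $uA^{-1}v=0$ implies $u_\rho A_\rho^{-1}v_\rho=0$. The first equation says that $\left(\begin{smallmatrix}A&v\\u&0\end{smallmatrix}\right)$ has the same rank as $A$, and \eqref{rank} preserves this condition.
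\end{proof}

\subsection{Determinants of unbounded operators}
Let $\cM$ be a von Neumann algebra with a faithful normal trace of finite total mass $m$. For an affiliated operator $x$, let $s_u(x)$, $0<u<m$, be its decreasing singular value function \cite{FK}. Let $\cM^\Delta$ be the set of those $x$ with $\tr\log^+|x|<\infty$, and put
\[L(x):=\tr\log|x|=\int_0^m\log s_u(x)\,du\in[-\infty,\infty),\qquad x\in\cM^\Delta.\]
On matrices over $\cN(G)$ we have $\rdet=\exp L$. We write $L_p$ for the same function on a corner $p\cM p$, with the restricted trace. We use four facts. The first three are in \cite[Section 2]{HS}.
\begin{enumerate}
\item[(D1)] $\cM^\Delta$ is an algebra and $L(xy)=L(x)+L(y)$. An element $x$ is invertible in $\cM^\Delta$ if and only if $L(x)>-\infty$.
\item[(D2)] If $x\in\cM^\Delta$ is block triangular for a finite partition of unity $(p_i)$, then $L(x)=\sum_iL_{p_i}(p_ixp_i)$.
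\item[(D3)] For $x\in\cM^\Delta$ we have $L(x-z)=\int\log|\zeta-z|\,d\mu_x(\zeta)$, where $\mu_x$ is the Brown measure. Averaging over $|z|=1$ shows that if $L(1+zx)$ is constant on the unit circle, then $L(1+x)\ge0$.
\item[(D4)] Let $\mathcal P$ be a totally ordered set of projections in $\cM$, and let $c\in\cM$ satisfy $L(c)>-\infty$. Then there is a unitary $u\in\cM$ such that $cu$ leaves the range of every $P\in\mathcal P$ invariant.
\end{enumerate}
Fact (D4) is the factorization theorem of Blecher and Labuschagne \cite{BL}, see also \cite[Theorem 4.8]{BX}. It is applied to $c^*$ and to the adjoint of the nest algebra of $\mathcal P$, which is a finite subdiagonal algebra \cite[Section 3.1]{Arv}.

We say that $x_k\to x$ \emph{regularly} if all these operators lie in $\cM^\Delta$, $x_k\to x$ in measure, and the functions $\log^+s_u(x_k)$ are uniformly integrable in $u$.

\begin{lem}\label{Regular}
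Regular convergence is preserved by sums and products. If $x_k\to x$ regularly, then $\limsup L(x_k)\le L(x)$. If in addition all the values $L(x_k)$ and $L(x)$ are finite and $\liminf L(x_k)\ge L(x)$, then $x_k^{-1}\to x^{-1}$ regularly.
\end{lem}
\begin{proof}
The first claim follows from $s_{2u}(x+y)\le s_u(x)+s_u(y)$ and $s_{2u}(xy)\le s_u(x)s_u(y)$. We have $s_u(x_k)\to s_u(x)$ for almost every $u$. So the integrals of $\log^+s_u(x_k)$ converge, and Fatou's lemma for $\log^-$ gives the second claim. Under the last hypothesis the integrals of $\log^-s_u(x_k)$ converge as well, so these functions are uniformly integrable by Scheff\'e's lemma. Finally, inversion is continuous in measure.
\end{proof}

The next lemma does not assume that the conjugating operator lies in $\cM^\Delta$.

\begin{lem}\label{Conj}
Let $v$ be a positive invertible affiliated operator. If $y$ and $\wt y=vyv^{-1}$ are both invertible elements of $\cM^\Delta$, then $L(y)=L(\wt y)$.
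\end{lem}
\begin{proof}
Fix a small $\delta>0$ and put $I(x)=\int_0^{2\delta}\log^+s_u(x)\,du$. Then $I(xx')\le I(x)+I(x')$, by \cite[Theorem 4.2]{FK} and truncation. Truncating $v$ gives $v'$ with $\beta^{-1}\le v'\le\beta$ for some $\beta$, such that $v-v'$ and $v^{-1}-v'^{-1}$ have rank at most $\delta$. Then $\wt y^{\,j}-v'y^jv'^{-1}$ has rank at most $2\delta$, so $s_{u+2\delta}(\wt y^{\,j})\le\beta^2s_u(y^j)$. Integrating the logarithm over $0<u<m-2\delta$ gives
\[jL(\wt y)-jI(\wt y)\le2m\log\beta+jL(y)+jI(y^{-1}).\]
Divide by $j$, let $j\to\infty$, and then let $\delta\to0$. This gives $L(\wt y)\le L(y)$, and the situation is symmetric.
\end{proof}

\subsection{Ultrapowers}
Fix a free ultrafilter $\omega$ on $\mathbb N$, and let $\cM^\omega\supset\cM$ be the tracial ultrapower. A sequence $(x_k)$ of affiliated operators is \emph{tight} if $\lim_\omega s_u(x_k)<\infty$ for all $u>0$. It is \emph{null} if all these limits are zero. A tight sequence agrees with a bounded one up to arbitrarily small rank. It therefore has a limit $x_\omega$ affiliated with $\cM^\omega$. The map $(x_k)\mapsto x_\omega$ is a ring homomorphism which kills the null sequences. If $x_k\to x$ in measure, then $x_\omega=x$. If all $x_k$ and $x_\omega$ are invertible, then $(x_k^{-1})$ is tight with limit $x_\omega^{-1}$.

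For a bounded sequence and $\eps>0$ we have
\begin{equation}\label{ultra}
L(|x_\omega|^2+\eps^2)=\lim_\omega L(|x_k|^2+\eps^2),\qquad\text{and hence}\qquad L(x_\omega)\ge\lim_\omega L(x_k).
\end{equation}

\section{Determinants over HNN extensions}\label{s3}

Let
\[\Gamma=\langle H,t\mid t^{-1}ct=\theta(c),\ c\in C\rangle\]
be an HNN extension of a countable group $H$. Define $\psi:\Gamma\to\Z$ by $\psi(H)=0$ and $\psi(t)=1$, and put $\Gamma_0=\ker\psi$. For $|z|=1$, let $\sigma_z$ be the trace preserving automorphism of $\cN(\Gamma)$ given by $g\mapsto z^{\psi(g)}g$. Put $\cM=M_m(\cN(\Gamma))$ and $B=M_m(\cN(C))$, and let $E:\cM\to B$ be the trace preserving conditional expectation.

For $a,b\in M_m(\cN(H))$ we compare the two operators
\[A=a+tb,\qquad A'=a+\kappa b.\]
Here $\kappa\in\{0,1\}$ is fixed, and \emph{$\kappa=1$ is allowed only when $C$ is trivial}.

\subsection{Rescaling over the edge group}
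The first lemma controls the small singular values of $A$ after a rescaling, with a constant that does not depend on $a$ or $b$.

\begin{lem}\label{Balance}
Suppose that $L(A')>-\infty$. Then $L(A)>-\infty$. Moreover, for every $\eps>0$ there are a positive invertible $w\in B$ and an operator $q\in M_m(\cN(H))$ with $L(q)>-\infty$, such that $\wt A=wAq^{-1}$ and $\wt A'=wA'q^{-1}$ have norm at most $\sqrt2$ and
\[L(|\wt A|^2+\eps^2)\le2L(\wt A)+10m\eps.\]
\end{lem}
\begin{proof}
For an invertible $w\in B$ put $q=(|wa|^2+|wtb|^2)^{1/2}$. This operator lies in $M_m(\cN(H))$ because $t^{-1}wt$ does. Since $|wA'|^2\le2q^2$, we have $L(q)>-\infty$. The operators $\wt a=waq^{-1}$ and $\wt b=t^{-1}wtbq^{-1}$ lie in $M_m(\cN(H))$ and satisfy $|\wt a|^2+|\wt b|^2=1$. Thus $\wt A=\wt a+t\wt b$ and $\wt A'=\wt a+\kappa\wt b$ have norm at most $\sqrt2$. Define
\begin{align*}
F_\eps(w)&:=L\big(|wA|^2+\eps^2|wa|^2+\eps^2|wtb|^2\big)-2L(w)\\
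&\phantom{:}=L(|\wt A|^2+\eps^2)+2L(q)-2L(w).
\end{align*}
Since $L(q)-L(w)=L(A')-L(\wt A')\ge L(A')-m$, the infimum $f(\eps):=\inf_wF_\eps(w)$ is finite.

For given $w$ and $\eps$, put
\[x=\eps(\wt A\wt A^*+\eps^2)^{-1/2},\qquad y=\eps(\wt A^*\wt A+\eps^2)^{-1/2},\]
\[V=E(x^2),\qquad U=E\big(\wt ay^2\wt a^*+t\wt by^2\wt b^*t^{-1}\big).\]
Then $0\le V\le1$, $0\le U\le2$, and $\tr(y^2)=\tr(x^2)=\tr V$.

\emph{Step 1: $V$ and $U$ are almost orthogonal.}
The Bass--Serre tree has vertices $Hg$ and edges $Cg$, where the edge $Cg$ joins $Hg$ to $Ht^{-1}g$. For $\xi\in l^2(\Gamma)^m$, the restriction of $\wt a\xi$ to $Cg$ depends only on $\xi|_{Hg}$. The restriction of $t\wt b\xi$ to $Cg$ depends only on $\xi|_{Ht^{-1}g}$.

Remove the edge $C$ and consider the component containing the vertex $H$. Let $\Omega$ and $\Omega'$ be the coordinate projections of $l^2(\Gamma)^m$ onto the union of its vertices and the union of its edges. Let $e$ be the projection onto $l^2(C)^m$. Checking one edge at a time gives
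\[e\wt a=\wt A\Omega-\Omega'\wt A,\qquad et\wt b=(e+\Omega')\wt A-\wt A\Omega.\]
The operators $x,y$ are contractions and $\|x\wt A\|,\|\wt Ay\|\le\eps$. Hence $\|xez\|\le2\eps$ for $z=\wt ay$ and for $z=t\wt by$.

The projection $e$ commutes with $B$, the action of $B$ on its range is faithful, and $ez'e=E(z')e$ for $z'\in\cM$. Therefore $\|xez\|^2=\|V^{1/2}E(zz^*)V^{1/2}\|$. Adding the two estimates gives $\tr(VU)\le8m\eps^2$. So $\|V\|_2^2\le8m\eps^2+\|V\|_2\|V-U\|_2$, and
\begin{equation}\label{flux}
\tr(y^2)\le\sqrt m\,\|V\|_2\le3m\eps+\sqrt m\,\|V-U\|_2.
\end{equation}

\emph{Step 2: $V$ is close to $U$ when $w$ is almost minimizing.}
Let $z=z^*\in B$ with $\|z\|\le1/2$, and put $D=|\wt A|^2+\eps^2$. We use the inequality $L(D+D')-L(D)\le\tr(D^{-1}D')$ for $D+D'>0$, and the identity $\wt AD^{-1}\wt A^*=1-x^2$. They give
\begin{align*}
F_\eps\big((1+z)^{1/2}w\big)-F_\eps(w)
&\le\tr\Big(D^{-1}\big(\wt A^*z\wt A+\eps^2\wt a^*z\wt a+\eps^2\wt b^*t^{-1}zt\wt b\big)\Big)-L(1+z)\\
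&=\tr\big(z(U-V)\big)+\tr\big(z-\log(1+z)\big)\\
&\le\tr\big(z(U-V)\big)+\|z\|_2^2.
\end{align*}
The choice $z=(V-U)/4$ yields
\begin{equation}\label{grad}
\tfrac3{16}\|V-U\|_2^2\le F_\eps(w)-f(\eps).
\end{equation}

\emph{Step 3: summation over scales.}
We have $F_{2\eps}(w)-F_\eps(w)=L(D+3\eps^2)-L(D)\le3\tr(y^2)$. Let $w$ run through a minimizing sequence for $F_\eps$. Then \eqref{flux} and \eqref{grad} give $f(2\eps)\le f(\eps)+9m\eps$. Hence, for every $j\ge1$,
\[f(\eps)\le f(2^{-j}\eps)+9m\eps\le F_{2^{-j}\eps}(1)+9m\eps.\]
Letting $j\to\infty$ gives $f(\eps)\le2L(A)+9m\eps$. In particular $L(A)>-\infty$.

Choose $w$ with $F_\eps(w)\le2L(A)+10m\eps$. We may take $w$ positive, since $F_\eps(w)=F_\eps(|w|)$. As $L(A)=L(\wt A)+L(q)-L(w)$, this is the required inequality.
\end{proof}

\subsection{Lower semicontinuity}
The following condition says that a sufficiently high translate of $C$ is far from everything that can be built from $C$ inside $\Gamma_0$.

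\begin{defn}\label{Thin}
Let $\Gamma=\Gamma_0\rtimes\langle t\rangle$. A subgroup $C\le\Gamma_0$ is \emph{thin} if there is an integer $R\ge1$ such that
\[t^{-R}Ct^R\cap g_0Cg_1C\cdots Cg_r\]
is finite for all $r\ge0$ and all $g_0,\dots,g_r\in\Gamma_0$.
\end{defn}

\begin{thm}\label{Lsc}
Suppose that $\kappa=1$ and $C$ is trivial, or that $\kappa=0$ and $C$ is thin. For $k\in\mathbb N\cup\{\infty\}$, let $(a_k,b_k)$ be pairs in $M_m(\cN(H))$ with $L(A'_k)>-\infty$, and put $Q_k=A_k(A'_k)^{-1}$. If $Q_k\to Q_\infty$ in measure, then
\[\liminf_{k\to\infty}L(Q_k)\ge L(Q_\infty).\]
\end{thm}
\begin{proof}
Write $Q=Q_\infty$. By Lemma \ref{Balance} it is invertible in $\cM^\Delta$. Passing to a subsequence, we may assume that $L(Q_k)$ tends to a limit $\lambda<+\infty$.

\emph{Step 1: the rescaled limit.}
Fix $\eps>0$ and apply Lemma \ref{Balance} to each pair, obtaining $w_k,\wt A_k,\wt A'_k$. Then
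\[\wt Q_k:=w_kQ_kw_k^{-1}=\wt A_k(\wt A'_k)^{-1}.\]
We have $L(\wt A_k)\ge m\log\eps-5m\eps$. Hence $L(\wt A'_k)=L(\wt A_k)-L(Q_k)$ is also bounded below. By \eqref{ultra}, both $\wt A_\omega$ and $\wt A'_\omega$ are invertible in $(\cM^\omega)^\Delta$. So $(\wt Q_k)$ is tight, and its limit $\wt Q=\wt A_\omega(\wt A'_\omega)^{-1}$ is invertible in $(\cM^\omega)^\Delta$. By \eqref{ultra} again,
\[\lambda\ge\tfrac12L(|\wt A_\omega|^2+\eps^2)-5m\eps-L(\wt A'_\omega)\ge L(\wt Q)-5m\eps.\]
Since $\eps$ is arbitrary, it suffices to prove that $L(\wt Q)\ge L(Q)$.

\emph{Step 2: the invariant flag.}
Put $h_k=\log w_k$. Let $\nu_k:(0,m)\to\R$ be the nondecreasing function whose distribution is the spectral distribution of $h_k$. Let $Z\subset[0,m]$ consist of $0$, $m$, and the points $x\in(0,m)$ such that
\[\lim_\omega\big(\nu_k(x+\eta)-\nu_k(x-\eta)\big)=\infty\quad\text{for all small }\eta>0.\]
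The set $Z$ is closed. If $x',x''$ lie in the same component of $[0,m]\setminus Z$, then $\nu_k(x')-\nu_k(x'')$ has a finite limit along $\omega$, by compactness of the segment between them.

Let $x\in Z\cap(0,m)$. A diagonal argument gives $\eta_k$ such that, along $\omega$, $\eta_k\to0$ and $\nu_k(x+\eta_k)-\nu_k(x-\eta_k)\to\infty$. Let $c_k$ be the midpoint of these two values, and put $P_{x,k}=1_{(-\infty,c_k]}(h_k)$. The limit $P_x\in B^\omega$ is a projection of trace $x$. With $P_0=0$ and $P_m=1$, the family $(P_x)_{x\in Z}$ is increasing.

The sequences $P_{x,k}e^{h_k-c_k}$ and $(1-P_{x,k})e^{c_k-h_k}$ are null. The sequences $Q_k$ and $\wt Q_k=e^{h_k-c_k}Q_ke^{c_k-h_k}$ are tight. It follows that
\begin{equation}\label{tri}
(1-P_x)QP_x=0,\qquad P_x\wt Q(1-P_x)=0\qquad(x\in Z).
\end{equation}

\emph{Step 3: the jumps of the flag.}
Given $0<\delta<1$, choose points $0=x_0<\dots<x_l=m$ in $Z$ such that each interval $(x_{i-1},x_i)$ is a component of $[0,m]\setminus Z$ or has length at most $\delta$. Call $p=P_{x_i}-P_{x_{i-1}}$ a \emph{jump} in the first case, and \emph{small} otherwise. By \eqref{tri} and (D2),
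\[L(Q)=\sum_pL_p(pQp),\qquad L(\wt Q)=\sum_pL_p(p\wt Qp),\]
and every term is finite.

Let $p$ be a jump, represented by the spectral projections $p_k$ of $h_k$. Let $c_k$ be the value of $\nu_k$ at the midpoint of the corresponding interval. Both sequences $p_ke^{\pm(h_k-c_k)}$ are tight. So $p\wt Qp=v(pQp)v^{-1}$ for a positive invertible operator $v$ affiliated with $p\cM^\omega p$. By Lemma \ref{Conj},
\begin{equation}\label{small}
L(\wt Q)-L(Q)=\sum_{p\text{ small}}\big(L_p(p\wt Qp)-L_p(pQp)\big).
\end{equation}
If $C$ is trivial, then $B=M_m(\C)$ and $Z\subset\Z$. There are then no small projections, and the proof is complete.

\emph{Step 4: the continuous part of the flag.}
Now let $\kappa=0$, and let $R$ be as in Definition \ref{Thin}. Write $Q=1+T$ and $\wt Q=1+\wt T$, where $T=tb_\infty a_\infty^{-1}$. The automorphisms $\sigma_z$ act on $\cM^\omega$, fix $B^\omega$, and multiply $T$ and $\wt T$ by $z$. So (D3) gives $L_p(p\wt Qp)\ge0$ for every $p$. By \eqref{small}, it remains to show that
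\begin{equation}\label{goal}
\limsup_{\delta\to0}\sum_{p\text{ small}}L_p(p+pTp)\le0.
\end{equation}

Let $\cM_0\subset\cM^\omega$ be the von Neumann algebra generated by $M_m(\cN(\Gamma_0))$ and all the $P_x$. We claim that for each fixed $y\in\cM_0$,
\begin{equation}\label{mix}
\sum_{p\text{ small}}\|pt^Ryp\|_2^2\longrightarrow0\qquad(\delta\to0).
\end{equation}
The map $y\mapsto\sum_ppt^Ryp$ is an $L^2$-contraction. So we may assume that $y$ lies in the algebra generated by $M_m(\C\Gamma_0)$ and the $P_x$. Then $y$ is represented by a bounded sequence $(y_k)$ whose Fourier supports lie in one set $\Sigma$, a finite union of sets $g_0Cg_1\cdots Cg_r$ with $g_i\in\Gamma_0$. By thinness, the set
\[\Phi=t^{-R}Ct^R\cap\Sigma C\Sigma^{-1}\]
is finite. For a projection $p_k\in B$ we have
\[\|p_kt^Ry_kp_k\|_2^2=\tr\big(t^{-R}p_kt^R\cdot y_kp_ky_k^*\big),\]
and only the Fourier coefficients indexed by $\Phi$ contribute to this trace. The trace norm of a Fourier coefficient of an operator is at most the $L^1$-norm of the operator. So the right side is at most $|\Phi|\,\|y_k\|^2\tr(p_k)^2$. Since $\sum_{p\text{ small}}\tr(p)^2\le m\delta$, this proves \eqref{mix}.

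The operator $T^R$ may be unbounded, so we multiply it by a triangular factor. Fix $\eta>0$. As $t^{-R}T^R\in M_m(\cN(\Gamma_0))^\Delta$, for large $s$ the contraction
\[c=\max(1,|T^R|/s)^{-1}\in M_m(\cN(\Gamma_0))\]
satisfies $L(c)\ge-\eta$, and $T^Rc$ is bounded. By (D4) there is a unitary $u\in\cM_0$ such that $d=cu$ leaves the range of every $P_x$ invariant. Then $\|d\|\le1$, $L(d)\ge-\eta$, and $y:=t^{-R}T^Rd$ belongs to $\cM_0$. Neither $d$ nor $y$ depends on $\delta$.

Compression by $p$ is multiplicative on the operators that preserve the flag. Also $L_p(p+zpTp)$ is constant on $|z|=1$. Multiplying over the $R$-th roots of unity, we obtain
\begin{align*}
R\,L_p(p+pTp)&=L_p\big(p-(-1)^RpT^Rp\big)\\
&=L_p\big(pdp-(-1)^Rpt^Ryp\big)-L_p(pdp)\\
&\le\|pt^Ryp\|_1-L_p(pdp).
\end{align*}
The last line uses $L_p(x)\le\|x\|_1-\tr(p)$ and $\|pdp\|_1\le\tr(p)$. The numbers $L_p(pdp)$ are nonpositive, and their sum over all $p$ is $L(d)$. So the Cauchy--Schwarz inequality gives
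\[R\sum_{p\text{ small}}L_p(p+pTp)\le\eta+\sqrt m\,\Big(\sum_{p\text{ small}}\|pt^Ryp\|_2^2\Big)^{1/2}.\]
Now \eqref{goal} follows from \eqref{mix}, since $\eta$ is arbitrary.
\end{proof}

We will use the thin case in the following form.

\begin{cor}\label{Series}
Let $\Gamma=\Gamma_0\rtimes\langle t\rangle$ be finitely presented, and suppose that all finitely generated subgroups of $\Gamma_0$ are thin. Let $H_0\le\Gamma_0$ be finitely generated. For $k\in\mathbb N\cup\{\infty\}$ let
\[X_k=\sum_{j=1}^dy_{j,k}t^j,\qquad y_{j,k}\in M_m(\cN(H_0))^\Delta,\]
and suppose that $y_{j,k}\to y_{j,\infty}$ regularly for each $j$. Then $(1-X_k)^{-1}\to(1-X_\infty)^{-1}$ regularly.
\end{cor}
\begin{proof}
By the theorem of Bieri and Strebel \cite{BS}, $\Gamma$ is an HNN extension with stable letter $t$ and finitely generated subgroups $C\le H\le\Gamma_0$. The base group is generated by finitely many $t$-conjugates of any chosen finite subset of $\Gamma_0$ that generates $\Gamma$ together with $t$. So we may arrange that $t^{-1}H_0t\le H$.

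Let $T_k$ be the $d\times d$ block matrix with first row $(y_{1,k}t,\dots,y_{d,k}t)$, with $t$ on the subdiagonal, and with zeros elsewhere. Then $t^{-1}T_k\in M_{dm}(\cN(H))^\Delta$. Taking a Schur complement and using (D3) gives $L(1-X_k)=L(1-T_k)\ge0$.

Apply Theorem \ref{Lsc} with $\kappa=0$, $a_k=(1+|T_k|^2)^{-1/2}$ and $b_k=-t^{-1}T_ka_k$. Here $Q_k=1-T_k$, so $\liminf L(1-X_k)\ge L(1-X_\infty)$. Lemma \ref{Regular} finishes the proof.
\end{proof}

\subsection{Free products of free Abelian groups}

\begin{proof}[Proof of Theorem \ref{ThmC}]
We may assume that $G=H*\langle t\rangle$ with $H=\Z^d$. Let $A_k\to A_\infty$ be matrices supported in $S$. If $A_\infty$ is not injective, continuity at $A_\infty$ follows from Lemma \ref{Regular}. So assume that it is injective.

We first linearize. Replacing $c+xy$ by $\left(\begin{smallmatrix}c&x\\-y&1\end{smallmatrix}\right)$ preserves $L$ and injectivity. Repeating this move brings the matrices to the form $c_0+tc_1+t^{-1}c_2$, with $c_i$ over $\C H$. Then replace such a matrix by $\left(\begin{smallmatrix}c_0+tc_1&1\\-c_2&t\end{smallmatrix}\right)$. The same moves can be used for all $k$. So we may assume that $A_k=a_k+tb_k$, where $a_k\to a_\infty$ and $b_k\to b_\infty$ are matrices over $\C H$ with support in a fixed finite set.

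Next we arrange that $a_\infty+b_\infty$ is injective. The group $G$ is a right-angled Artin group, hence virtually RFRS \cite{Agol08}. We apply Kielak's theorem \cite{Kie} with complex coefficients, see \cite{Fis} or \cite[Theorem 7.1]{OS}. It gives a finite index subgroup $G'$ and a character $\phi:G'\to\Z$ such that $A_\infty$, restricted to a matrix over $\C G'$, is invertible over the Novikov ring of $\phi$. The substitution $g\mapsto z^{\phi(g)}$ therefore turns this restriction into a matrix of Laurent polynomials with nonzero determinant. Choose $|z|=1$ at which this determinant does not vanish, and induce $z^\phi$ to $G$. We obtain a finite-dimensional unitary representation $\pi$ for which $\pi(A_\infty)$ is invertible.

Twisting by the unitary representation $\pi$ is a $*$-homomorphism that multiplies the trace, and hence $L$, by $\dim\pi$. So we may replace $A_k$ by $(A_k)_\pi$, which has the same form. After this replacement, evaluating $a_\infty+b_\infty$ at the trivial character of $H$ gives an invertible matrix.

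Put $A'_k=a_k+b_k$. Then $\exp L(A'_k)$ is the Mahler measure of the Laurent polynomial $\det A'_k$. By Boyd's theorem \cite{Boyd}, the Mahler measure is continuous on polynomials of bounded degree. Hence $L(A'_k)\to L(A'_\infty)>-\infty$. Lemma \ref{Balance}, with $\kappa=1$, gives $L(A_\infty)>-\infty$. Theorem \ref{Lsc} gives $\liminf L(A_k)\ge L(A_\infty)$, and Lemma \ref{Regular} gives the opposite inequality.
\end{proof}

\section{Thin subgroups of hyperbolic 3-manifold groups}\label{s4}

We construct a series of subgroups to which Corollary \ref{Series} applies at every step. Standard facts on 3-manifold groups can be found in \cite{AFW}.

\begin{prop}\label{Chain}
The fundamental group of an orientable hyperbolic 3-manifold of finite volume has a locally indicable finite index subgroup $G$ with a finite or infinite series of normal subgroups
\[G=G_0>G_1>G_2>\cdots,\qquad K:=\bigcap_jG_j,\]
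with the following properties.
\begin{enumerate}
\item Each $G_j/G_{j+1}$ is infinite cyclic and central in $G/G_{j+1}$.
\item $K$ contains all parabolic elements of $G$, and every finitely generated subgroup of $K$ embeds in $\Z^2*\Z$.
\item Every finitely generated subgroup of $G_1$ is geometrically finite.
\end{enumerate}
\end{prop}
\begin{proof}
The given group is virtually compact special \cite{Agol13,Wise}. A virtually special group has a finite index subgroup that embeds in a right-angled Artin group, and such a subgroup is residually torsion-free nilpotent \cite{DK}. In a finitely generated residually torsion-free nilpotent group, the rational lower central series can be refined to a central series with infinite cyclic factors and trivial intersection. Its first step can be the kernel of any prescribed epimorphism to $\Z$.

In the closed case, choose $G$ to be residually torsion-free nilpotent and to surject onto a non-Abelian free group \cite{Agol13}. Take $K=1$. Start the series with an epimorphism to $\Z$ that factors through the free group. Then $G_1$ is not finitely generated.

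In the cusped case, let $K$ be the normal closure of sufficiently deep finite index subgroups of the cusp groups. The quotient by $K$ is hyperbolic and virtually special, by \cite[Theorem 15.6]{Wise} or \cite[Theorem 2]{Ein}. The group $K$ is a free product of conjugates of these subgroups \cite[Theorem 7.19]{DGO}, hence a free product of copies of $\Z^2$. So its finitely generated subgroups embed in $\Z^2*\Z$. Let $G$ be the preimage of a residually torsion-free nilpotent finite index subgroup of the quotient, and pull back a central series of $G/K$. Parabolic elements of $G$ have finite order in the torsion-free group $G/K$, so they lie in $K$. In particular $G_1$ contains $\Z^2$.

In both cases $K$ and $G/K$ are locally indicable, and hence so is $G$. It remains to prove (3). By tameness and Canary's covering theorem \cite[Section 4.1]{AFW}, a finitely generated subgroup $C$ that is not geometrically finite contains the fiber group $C'$ of a fibered finite cover, with group $G'$ say. Suppose that $C\le G_1$. The map $G'\to G/G_1\cong\Z$ is nonzero and factors through $G'/C'\cong\Z$, so $G_1\cap G'=C'$. Then $G_1$ is finitely generated and contains no $\Z^2$. This is a contradiction in both cases.
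\end{proof}

Choose $t_j\in G_j$ generating $G_j/G_{j+1}$, so that $G_j=G_{j+1}\rtimes\langle t_j\rangle$.

\begin{prop}\label{GeomThin}
Every finitely generated subgroup $C\le G_{j+1}$ is thin in $G_{j+1}\rtimes\langle t_j\rangle$.
\end{prop}
\begin{proof}
Write $t=t_j$, and let $\psi:G_j\to\Z$ be the quotient map. Fix $o\in\HH^3$, let $Y$ be the closed convex hull of $Co$, and let $Y_1$ be the closed $1$-neighborhood of $Y$. We first show that $\psi$ is bounded on the set
\[W=\{g\in G_j\mid Y_1\cap gY_1\ne\emptyset\}.\]

Choose a $G$-invariant family of disjoint open horoballs at the parabolic points, not containing $o$. The family is empty in the closed case. Let $\HH_0$ be its complement, on which the injectivity radius is bounded below. Since $C$ is geometrically finite, it acts cocompactly on $Y_1\cap\HH_0$. As $Y_1$ is connected, each horoball that meets $Y_1$ does so along its boundary. Hence only finitely many $C$-orbits of horoballs meet $Y_1$. Let $\mathcal B_1,\dots,\mathcal B_l$ represent them.

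Let $g\in W$ and $x\in Y_1\cap gY_1$. If $x\in\HH_0$, then cocompactness and discreteness place $g$ in one of finitely many double cosets of $C$. The function $\psi$ is constant on each of these. If $x$ lies in a horoball, then some element of $CgC$ maps $\mathcal B_i$ to $\mathcal B_{i'}$ for some $i,i'$. Two elements of $G_j$ with this property for the same $i,i'$ differ by an element of a cusp group. That element lies in $K\le\ker\psi$. So $\psi(W)$ is finite.

Choose $R\ge1$ larger than $\max\psi(W)$. Put $Y'=t^{-R}Y$, and let $\pi$ be the nearest point projection onto $Y'$. For every $g\in G_{j+1}$ we have $t^Rg\notin W$, so $d(Y',gY)>1$. There is a universal constant $c_0$ such that any geodesic segment whose endpoints project to points more than $c_0$ apart passes within distance $1$ of $Y'$. Since $gY$ is convex, $\pi(gY)$ has diameter at most $c_0$.

Now fix $g_0,\dots,g_r\in G_{j+1}$, and let $g=g_0c_1g_1\cdots c_rg_r$ lie in $t^{-R}Ct^R$, with $c_i\in C$. Consider the points
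\[o,\quad g_0o,\quad g_0c_1o,\quad g_0c_1g_1o,\quad\dots,\quad go.\]
Two consecutive points either are at distance $d(o,g_io)$, or lie in a common translate of $Y$ by an element of $G_{j+1}$. The map $\pi$ is $1$-Lipschitz and commutes with $g$. Hence
\[d(\pi(o),g\pi(o))\le rc_0+\sum_{i=0}^rd(o,g_io).\]
By discreteness, only finitely many $g$ satisfy this bound.
\end{proof}

\section{Continuity of twisted $L^2$-torsion on representation varieties}\label{s5}

\subsection{Twisted determinants of matrices}
Let $G$, $G_j$, $K$ and $t_j$ be as in Section \ref{s4}. Fix a convergent sequence $\rho_k\to\rho_\infty$ in $\Hom(G,\GL(n,\C))$. Using Lemma \ref{Extend}, call $f\in\cD(G)$ \emph{tame} if $f_{\rho_k}\to f_{\rho_\infty}$ regularly. By Lemma \ref{Regular}, the tame elements form a subring containing $\C G$. We will show that this subring is all of $\cD(G)$.

\begin{lem}\label{Base}
Every element of $\cD(K)$ is tame.
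\end{lem}
\begin{proof}
Write the element as $uA^{-1}v$, with $u,A,v$ over $\C H$ for a finitely generated $H\le K$. The group $H$ embeds in $\Z^2*\Z$. The matrices $A_{\rho_k}$ have a common finite support, converge to $A_{\rho_\infty}$, and are injective by \eqref{rank}. By Theorem \ref{ThmC} and Lemma \ref{Regular}, their inverses converge regularly.
\end{proof}

Call a subring $S\subset\cD(G_j)$ \emph{admissible at level $j$} if it contains $\C G_j$, is invariant under conjugation by $G$, and consists of tame elements. Let $S$ be admissible at level $j+1$, and write $t=t_j$. Call a matrix \emph{positive} if its entries lie in $\sum_{i\ge1}St^i$. If $X$ is a positive square matrix, then $1-X$ is invertible over $\cD(G_{j+1})((t))$, hence over $\cD(G_j)$. Define
\[\cL_j(S):=\{u(1-X)^{-1}v\}\subset\cD(G_j),\]
where $X$ runs over the positive square matrices, and $u,v$ run over rows and columns with entries in $S[t^{\pm1}]$.

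\begin{lem}\label{Step}
The set $\cL_j(S)$ is an admissible subring at level $j$. The Laurent coefficients of its elements lie in $S$. If the lowest nonzero coefficient of $f\in\cL_j(S)$ is a unit of $S$, then $f$ is a unit of $\cL_j(S)$.
\end{lem}
\begin{proof}
Sums are represented by block diagonal matrices. In a product of two such expressions, write the middle factor as $t^{-r}P$ with $P$ positive, and move $t^{-r}$ to the left by conjugation. What remains in the middle has the form $(1-X)^{-1}P(1-X')^{-1}$, which is a block of the inverse of $1-\left(\begin{smallmatrix}X&P\\0&X'\end{smallmatrix}\right)$. So $\cL_j(S)$ is a ring. It contains $S[t^{\pm1}]\supset\C G_j$. It is invariant under $G$ because $gtg^{-1}\in G_{j+1}t$ for all $g\in G$. Expanding the geometric series proves the claim about coefficients.

For tameness it suffices to treat the entries of $(1-X)^{-1}$. The coefficients of $X$ lie in $\cD(H_0)$ for some finitely generated $H_0\le G_{j+1}$. The group $\Gamma=\langle H_0,t\rangle$ is finitely presented by Scott's coherence theorem. By Proposition \ref{GeomThin}, the finitely generated subgroups of $\Gamma\cap G_{j+1}$ are thin in $\Gamma$. A term $yt^i$ of $X$ is twisted to $y_{\rho_k}\rho_k(t)^it^i$, and $y$ has tame entries. So Corollary \ref{Series} applies.

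For the last claim, multiply $f$ by units so that $f=1-f'$, where $f'=u(1-X)^{-1}v$ involves only positive powers of $t$. We have
\[f'=P+u'(1-X)^{-1}v',\qquad P=\sum_{i<2r}uX^iv,\quad u'=uX^r,\quad v'=X^rv.\]
For large $r$ both $u'$ and $v'$ are positive, and then so is $P$. Now $f^{-1}$ is the upper left entry of the inverse of $1-\left(\begin{smallmatrix}P&u'\\v'&X\end{smallmatrix}\right)$.
\end{proof}

\begin{prop}\label{AllTame}
Every element of $\cD(G)$ is tame.
\end{prop}
\begin{proof}
By Lemma \ref{Base}, the ring $E_i=\sum_{g\in G_i}\cD(K)g$ is admissible at level $i$. By Lemma \ref{Step}, the ring
\[S_i:=\cL_0\cL_1\cdots\cL_{i-1}(E_i)\]
consists of tame elements. These rings increase with $i$, because $E_i\subset\cL_i(E_{i+1})$. Their union contains $\C G$, so it suffices to show that it is a division ring.

Let $0\ne f\in S_i$. Put $f^{(0)}=f$, and let $f^{(j+1)}\in\cD(G_{j+1})$ be the lowest nonzero coefficient of $f^{(j)}$ as a Laurent series in $t_j$. Then $f^{(i)}\in E_i$. Write $f^{(i)}=\sum_le_lg_l$, with $e_l\in\cD(K)$ and with the $g_l\in G_i$ distinct modulo $K$.

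Choose $j\ge i$ such that the $g_l$ are distinct modulo $G_j$. Each further passage to the lowest coefficient keeps only the terms in one coset of the next subgroup, and multiplies them on the right by a common group element. So $f^{(j)}$ is a single nonzero term, and hence a unit of $E_j$.

Regard $f$ as an element of $S_j$. By Lemma \ref{Step} and descending induction on $l$, the element $f^{(l)}$ is a unit of $\cL_l\cdots\cL_{j-1}(E_j)$. For $l=0$ this says that $f$ is a unit of $S_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
If $A$ is not injective, then no $A_\rho$ is injective, by \eqref{rank}. So let $A$ be injective.

Restriction to a subgroup of finite index multiplies $L$ by the index. It commutes with twisting, up to conjugation by the constant block diagonal matrix formed by the values of $\rho$ on coset representatives. We may therefore assume that $G$ is as in Proposition \ref{Chain}.

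Let $\rho_k\to\rho_\infty$. By Proposition \ref{AllTame}, both $A_{\rho_k}\to A_{\rho_\infty}$ and $A_{\rho_k}^{-1}\to A_{\rho_\infty}^{-1}$ regularly. So $L(A_{\rho_\infty})$ is finite by (D1). Applying Lemma \ref{Regular} to both sequences gives $L(A_{\rho_k})\to L(A_{\rho_\infty})$.
\end{proof}

\subsection{Applications to 3-manifolds}
We first pass from matrices to chain complexes.

\begin{cor}\label{Complex}
Let $G$ be as in Theorem \ref{ThmB}, and let $C_*$ be a finite based free $\C G$-chain complex whose $l^2$-completion is weakly acyclic. Then the twisted $L^2$-torsion of $C_*$ is a positive continuous function on $\Hom(G,\GL(n,\C))$.
\end{cor}
\begin{proof}
Let $\partial$ be the differential, and let $\partial^*$ and $\Delta=\partial\partial^*+\partial^*\partial$ be its untwisted adjoint and Laplacian. These are matrices over $\C G$. The Laplacian is injective and commutes with $\partial$ and $\partial^*$. Twisting preserves these algebraic identities, and $\rdet(\Delta_\rho)>0$ by Theorem \ref{ThmB}. Thus $((\partial^*)_\rho,\Delta_\rho)$ is a weak chain contraction of the twisted complex, in the sense of \cite[Section 3.3]{Luck02}.

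By \cite[Lemmas 3.39 and 3.41]{Luck02}, the twisted complex is weakly acyclic and of determinant class, and its torsion is
\[\left(\frac{\rdet\big(((\Delta\partial+\partial^*)_{\mathrm{odd}})_\rho\big)}{\rdet\big((\Delta_{\mathrm{odd}})_\rho\big)}\right)^{\pm1}.\]
Here $(\Delta\partial+\partial^*)_{\mathrm{odd}}:C_{\mathrm{odd}}\to C_{\mathrm{even}}$ is a square matrix, and the sign depends only on the convention. Both determinants are positive, and they are continuous by Theorem \ref{ThmB}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Cut $N$ along the JSJ tori into pieces $M$, each hyperbolic or Seifert fibered. The tori and the pieces are $\pi_1$-injective, and each torus has twisted torsion $1$ \cite[Lemma 3.4]{Duan}. The sum and induction formulas, \cite[Theorem 6.7]{Luck18} and \cite[Lemma 3.6]{Duan}, give
\[\tautwo(N,\rho)=\prod_M\tautwo(M,\rho|_{\pi_1(M)}).\]

A hyperbolic piece is $L^2$-acyclic \cite[Theorem 4.1]{Luck02}. So its factor is positive and continuous by Corollary \ref{Complex}. For a Seifert piece, let $\chi_{\mathrm{orb}}$ be the Euler characteristic of the base orbifold, and let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\rho$ on a regular fiber. By \cite[Theorem 4.1]{Duan} the factor equals
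\[\prod_{i=1}^n\max(1,|\lambda_i|)^{-\chi_{\mathrm{orb}}},\]
which is also positive and continuous.

Finally, the torsion is invariant under conjugation. Being continuous, it is constant on orbit closures, and so it factors through the character variety. The induced function is continuous because the character variety carries the quotient topology \cite{Nee}.
\end{proof}

\end{document}
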